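\documentclass[11pt]{article}

\usepackage{fullpage,latexsym,amsmath,amsfonts}

\newcommand{\calX}{{\cal X}}
\newcommand{\pmtn}{{\mbox{\rm pmtn}}}
\newcommand{\braced}[1]{{ \left\{ #1 \right\} }}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{{\it Proof:\/}}{$\Box$\vskip 0.1in}

\begin{document}

\title{A Short Proof for Mean Flow Time Scheduling\\
       of Equal-Length Jobs with Release Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $n$ jobs of equal length, each with a release time, that are to be
scheduled preemptively on $m$ identical machines with minimum mean flow time.
Baptiste, Brucker, Chrobak, D\"urr, Kravchenko and Sourd proved that an optimal
schedule can be read off a linear program of size $O(mn)$. We give a short proof
of their theorem. Once the completion times of a schedule are sorted, an explicit
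formula turns it into a feasible solution of the linear program, at no greater
cost. The proof applies directly to arbitrary real data.
\end{abstract}

\section{Introduction}

An instance of the problem $P|r_j,p_j=p,\pmtn|\sum C_j$ specifies $m$ identical
machines and $n$ jobs of a common length $p$, where job $j$ becomes available at
time $r_j$. A job may be interrupted and later resumed on any machine. We seek a
schedule with the smallest total completion time $\sum C_j$, and hence also the
smallest mean flow time.

The two-machine case has an $O(n\log n)$ algorithm due to Herrbach and
Leung~\cite{HL90}. For general $m$, Brucker and Kravchenko~\cite{BK04} obtained a
polynomial-time algorithm that solves a linear program of size $O(n^3)$ and then
builds a schedule in a second stage. The main theorem of Baptiste et
al.~\cite{BBCDKS07}, first stated in the preprint~\cite{BCDS04}, is that a linear
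program of size $O(mn)$ suffices, and that its variables describe the schedule
directly.

The feasible solutions of this program represent only schedules of a special
shape, called \emph{normal}, and the difficulty is to show that nothing is lost
by this restriction. In~\cite{BBCDKS07} this is done by exchanging work between
pairs of jobs until the schedule is ``irreducible''. That such a schedule exists
is shown with a lexicographic potential, combined with a minimum-cost flow
argument for integer data and a compactness argument for real data. A case
analysis then shows that irreducible schedules are normal. Prot,
Bellenguez-Morineau and Lahlou~\cite{PBL13} later gave a more direct proof, which
covers unequal lengths whenever jobs complete in the order of their release.
They use induction on the jobs, and in each step they repeatedly exchange small
pieces of work, while keeping the schedule free of unforced idle time and keeping
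the running jobs sorted across the machines.

We replace these normalization procedures by one formula,
equation~(\ref{eqn: formula}) below. Each constraint of the linear program is
then checked in a line or two. The formula applies to any schedule, whether or
not it is optimal, integral, or free of idle time.
Table~\ref{tab: proofs} compares the arguments.

\begin{table}[htb]
\begin{center}
\begin{tabular}{l|l}
Source & How a normal schedule is obtained \\ \hline
\cite{BCDS04,BBCDKS07} & exchanges, a potential, integrality or compactness, case analysis\\
\cite{PBL13}           & induction on jobs, with repeated exchanges in each step\\
this paper             & explicit formula
\end{tabular}
\end{center}
\caption{Correctness proofs for the linear program of size $O(mn)$. All of them
also use the fact that completion times can be sorted (Lemma~\ref{lem: ordered}).}
\label{tab: proofs}
\end{table}

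The linear program and the notion of a normal schedule are taken
from~\cite{BCDS04,BBCDKS07}. So is the idea of counting how many of the first $j$
jobs are running: those papers prove that in an irreducible schedule this count
never increases after these jobs are released. Our contribution is
Lemma~\ref{lem: formula}, which shows that one can instead take the counts of an
arbitrary schedule and sort each of them separately, by the classical decreasing
rearrangement~\cite[Chapter~X]{HLP52}.

\section{Structural Properties}

\paragraph{Basic definitions.}
The length $p>0$ and the release times are real numbers, and the jobs are indexed
so that $r_1\le\ldots\le r_n$. We write $|A|$ for the cardinality of a set of
jobs and for the total length of a set of times.

A \emph{schedule} $\calX$ specifies the set $\calX(t)$ of jobs running at each
time $t$, subject to two requirements:
\begin{description}
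\item{(s1)} $|\calX(t)|\le m$ for every $t$.
\item{(s2)} For every job $j$, the set $\calX^{-1}(j)=\braced{t: j\in\calX(t)}$
is a finite union of intervals $[s,s')$, is contained in $[r_j,\infty)$, and has
total length $p$.
\end{description}
Job $j$ \emph{completes} at time $C_j=\sup\calX^{-1}(j)$, and the \emph{cost} of
$\calX$ is $\sum_j C_j$.

\paragraph{Ordered schedules.}
A schedule is \emph{ordered} if $C_1\le\ldots\le C_n$. The only structural fact
we need is the following lemma of Brucker and Kravchenko~\cite{BK04}. We spell
out the known proof, which is sketched in~\cite{BCDS04}.

\begin{lemma}\label{lem: ordered}
For every schedule there is an ordered schedule of the same cost.
\end{lemma}

\begin{proof}
Suppose that $i<j$ and $C_i>C_j$. Let $d(t)$ be the work remaining on $i$ at
time $t$ minus the work remaining on $j$. The function $d$ is continuous,
$d(r_j)\le 0$ and $d(C_j)>0$, so $d(\tau)=0$ for some $\tau\in[r_j,C_j)$.
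Interchange the names $i$ and $j$ from time $\tau$ on. At time $\tau$ both jobs
are released and have equal remaining work, so the result is a schedule. Since
$\tau<C_j<C_i$, the values $C_i$ and $C_j$ are swapped, and no other completion
time changes. At most $n-1$ such swaps sort the completion times.
\end{proof}

\section{The Linear Program for $P|r_j,p_j=p,\pmtn|\sum C_j$}

\paragraph{Linear program.}
The program of~\cite{BBCDKS07} has two variables $S_{j,q}$ and $C_{j,q}$ for each
job $j=1,\dots,n$ and machine $q=1,\dots,m$:
\begin{align}
\mbox{minimize}\quad   & \textstyle\sum_{j} C_{j,1} \label{eqn: lp}\\
\mbox{subject to}\quad & r_j\le S_{j,m}
        && \mbox{for all $j$,} \tag{a}\\
 & S_{j,q}\le C_{j,q}
        && \mbox{for all $j$ and $q$,} \tag{b}\\
 & C_{j,q}\le S_{j,q-1}
        && \mbox{for all $j$ and $q>1$,} \tag{c}\\
 & C_{j,q}\le S_{j+1,q}
        && \mbox{for all $j<n$ and $q$,} \tag{d}\\
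 & \textstyle\sum_{q}(C_{j,q}-S_{j,q})=p
        && \mbox{for all $j$.} \tag{e}
\end{align}

\paragraph{From solutions to schedules.}
Given a feasible solution, let machine $q$ run job $j$ during
$[S_{j,q},C_{j,q})$. Constraints (a)--(c) say that
\[
 r_j\le S_{j,m}\le C_{j,m}\le S_{j,m-1}\le\ldots\le S_{j,1}\le C_{j,1},
\]
so the intervals of job $j$ are disjoint and lie in $[r_j,C_{j,1})$. Their total
length is $p$ by (e). By (b) and (d), the intervals on any one machine are
disjoint as well. We thus have a schedule in which $C_j\le C_{j,1}$ for all $j$.
The schedules that arise in this way are called \emph{normal}.

\paragraph{From schedules to solutions.}
Given a schedule $\calX$, let $N_j(t)=|\calX(t)\cap\braced{1,\dots,j}|$, with
$N_0(t)=0$, and define
\begin{equation}\label{eqn: formula}
\begin{aligned}
 S_{j,q} &\;=\; r_j+\bigl|\braced{t\ge r_j : N_{j-1}(t)\ge q}\bigr|,\\
 C_{j,q} &\;=\; r_j+\bigl|\braced{t\ge r_j : N_{j}(t)\ge q}\bigr|.
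\end{aligned}
\end{equation}
To picture these numbers, place the running jobs on machines $1,2,\dots$ in the
order of their indices at all times, and erase the jobs numbered above $j$. Take
the work that machine $q$ still has to do at time $r_j$, and push it to the left
so that it forms one block starting at $r_j$. This block ends at $C_{j,q}$. If
job $j$ is erased too, it ends at $S_{j,q}$.

\begin{lemma}\label{lem: formula}
For every schedule $\calX$, the numbers {\rm(\ref{eqn: formula})} satisfy
{\rm(a)--(e)}. If $\calX$ is ordered, then also $C_{j,1}\le C_j$ for all $j$.
\end{lemma}

\begin{proof}
Constraint (a) holds because lengths are non-negative. Since
$N_{j-1}\le N_j\le N_{j-1}+1$, we have
\[
 N_{j-1}(t)\ge q \;\;\Longrightarrow\;\; N_j(t)\ge q
                 \;\;\Longrightarrow\;\; N_{j-1}(t)\ge q-1,
\]
which gives (b) and (c). The numbers $C_{j,q}$ and $S_{j+1,q}$ are both defined
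by the condition $N_j(t)\ge q$, so
\[
 S_{j+1,q}-C_{j,q}
   \;=\; (r_{j+1}-r_j)-\bigl|\braced{t\in[r_j,r_{j+1}) : N_j(t)\ge q}\bigr|
   \;\ge\; 0,
\]
which is (d). Next, $C_{j,q}-S_{j,q}$ is the length of the set of times
$t\ge r_j$ with $N_{j-1}(t)<q\le N_j(t)$, that is, the times when $j$ is running
and $N_j(t)=q$. By (s1) and (s2), these sets for $q=1,\dots,m$ partition
$\calX^{-1}(j)$, and (e) follows.

Finally, if $\calX$ is ordered then $N_j(t)=0$ for all $t\ge C_j$. Hence
$C_{j,1}\le r_j+(C_j-r_j)=C_j$.
\end{proof}

\begin{theorem}[\cite{BBCDKS07}]\label{thm: main}
For any real $p>0$ and $r_1\le\ldots\le r_n$, the linear program
{\rm(\ref{eqn: lp})} has an optimal solution, and the normal schedule defined by
any such solution is optimal among all schedules. Moreover,
\[
 \min_{\calX}\sum_j C_j \;=\; \min\sum_j C_{j,1},
\]
where the right-hand side is the optimum of {\rm(\ref{eqn: lp})}, and $\calX$
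may range either over all schedules or over the normal ones.
\end{theorem}

\begin{proof}
Some schedule exists, as we can run the jobs one after another from time $r_n$.
So the program is feasible by Lemma~\ref{lem: formula}. Its objective is bounded
below by $\sum_j r_j$, and therefore it attains its minimum, say $z$.

$(\le)$ Any optimal solution defines a normal schedule with $C_j\le C_{j,1}$ for
all $j$. This schedule has cost at most $z$.

$(\ge)$ Take any schedule. By Lemma~\ref{lem: ordered} we may assume that it is
ordered. Lemma~\ref{lem: formula} then gives a feasible solution with
$\sum_j C_j\ge\sum_j C_{j,1}\ge z$.
\end{proof}

\paragraph{Running time.}
Machines beyond the first $n$ are of no use, so let $m\le n$. The program has
$2mn$ variables and $O(mn)$ constraints, and its matrix has entries in
$\braced{-1,0,1}$. The algorithm of Tardos~\cite{Tardos86} solves a rational
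linear program in polynomial time, with a number of arithmetic operations that is
polynomial in the encoding size of the constraint matrix alone. For rational
data, Theorem~\ref{thm: main} therefore solves $P|r_j,p_j=p,\pmtn|\sum C_j$ in
strongly polynomial time. The algorithm, and so its running time, is the same as
in~\cite{BBCDKS07}.

\section{Final Remarks}

Equality of the job lengths was used only once, to get $d(r_j)\le 0$ in
Lemma~\ref{lem: ordered}, and for this it is enough that $p_i\le p_j$. With $p_j$
in place of $p$ in (s2) and (e), the same proof thus covers all instances with
$r_1\le\ldots\le r_n$ and $p_1\le\ldots\le p_n$. This extension is one of the
results of~\cite{PBL13}.

We have not revisited the other results of~\cite{BBCDKS07}. The existence of
irreducible optimal schedules served there as a step towards
Theorem~\ref{thm: main}, and we neither use nor prove it. The application to
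unit-time open shops combines Theorem~\ref{thm: main} with a flow argument that
moves all preemptions to integer times. That argument is still needed for the
application, although no longer for the theorem. The strong NP-hardness of the
problem with arbitrary lengths is an independent result, whose proof was
corrected in~\cite{BCDP14}.

Kravchenko and Werner~\cite{KW09} showed that the equal-length problem remains
polynomial on machines of different speeds. Formula~(\ref{eqn: formula})
preserves the time that each job spends on each machine, provided that the
running jobs occupy the machines in the order of their indices. On identical
machines this can always be arranged for free. With different speeds,
reassigning the jobs changes the work they receive, so our proof does not
cover that case.

\begin{thebibliography}{9}

\bibitem{BBCDKS07}
Ph.~Baptiste, P.~Brucker, M.~Chrobak, C.~D\"urr, S.~A. Kravchenko, and F.~Sourd.
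The complexity of mean flow time scheduling problems with release times.
\emph{Journal of Scheduling}, 10:139--146, 2007. arXiv:cs/0605078.

\bibitem{BCDS04}
Ph.~Baptiste, M.~Chrobak, C.~D\"urr, and F.~Sourd.
Preemptive multi-machine scheduling of equal-length jobs to minimize the average
flow time. arXiv:cs/0412094, 2004.

\bibitem{BCDP14}
O.~Bellenguez-Morineau, M.~Chrobak, C.~D\"urr, and D.~Prot.
A note on NP-hardness of preemptive mean flow-time scheduling for parallel
machines. arXiv:1404.5424, 2014.

\bibitem{BK04}
P.~Brucker and S.~A. Kravchenko.
Complexity of mean flow time scheduling problems with release dates.
Technical report, Universit\"at Osnabr\"uck, 2004.

\bibitem{HLP52}
G.~H. Hardy, J.~E. Littlewood, and G.~P\'olya.
\emph{Inequalities}. Cambridge University Press, second edition, 1952.

\bibitem{HL90}
L.~A. Herrbach and J.~Y.-T. Leung.
Preemptive scheduling of equal length jobs on two machines to minimize mean flow
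time. \emph{Operations Research}, 38(3):487--494, 1990.

\bibitem{KW09}
S.~A. Kravchenko and F.~Werner.
Preemptive scheduling on uniform machines to minimize mean flow time.
\emph{Computers \& Operations Research}, 36(10):2816--2821, 2009.

\bibitem{PBL13}
D.~Prot, O.~Bellenguez-Morineau, and C.~Lahlou.
New complexity results for parallel identical machine scheduling problems with
preemption, release dates and regular criteria.
\emph{European Journal of Operational Research}, 231:282--287, 2013.
arXiv:1112.4400.

\bibitem{Tardos86}
\'E.~Tardos.
A strongly polynomial algorithm to solve combinatorial linear programs.
\emph{Operations Research}, 34(2):250--256, 1986.

\end{thebibliography}

\end{document}
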